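\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbars}{\bar\partial^*}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\no}[1]{\|#1\|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lie}{Lie}
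\DeclareMathOperator{\Rre}{Re}

\begin{document}

\title[Exact regularity without plurisubharmonic weights]{Exact regularity for the $\bar\partial$-Neumann problem on manifolds without plurisubharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om$ be a smooth, relatively compact, pseudoconvex domain in a complex manifold. We prove that the weak compactness estimate of Straube and Khanh--Raich implies exact regularity of the $\dbar$-Neumann operator whenever that operator exists. We need no strictly plurisubharmonic function, no uniform bound on the transverse vector fields, and no finiteness of the harmonic space. The conclusion holds for every Hermitian metric and every holomorphic vector bundle, and the resolvent of $\Box$ is exactly regular even without closed range. For the Bergman projection and the minimal solution of $\dbar u=f$, pseudoconvexity is also unnecessary, and we obtain a Sobolev range with an optimal constant. Two examples show that neither closed range nor pseudoconvexity can be removed from the main theorem.
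\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Sobolev estimates for the $\dbar$-Neumann problem on a smooth, relatively compact domain $\Om$ in a Hermitian manifold $M$ of dimension $n\geq2$. An operator is \emph{globally regular} if it preserves $C^\infty(\bar\Om)$, and \emph{exactly regular} if it is bounded on the Sobolev space $H^s(\Om)$ for every $s\geq0$.

On pseudoconvex domains in $\C^n$, the $\dbar$-Neumann operator is exactly regular if it is compact \cite{KoNi65}, or if there are transverse vector fields that nearly commute with $\dbar$ \cite{BoSt91}. Regularity fails on the worm domains \cite{Bar92,Chr96}. Straube \cite{Str08} found a weak compactness estimate that covers both positive results, and Khanh and Raich carried it over to manifolds. To state their theorem, fix a defining function $\rho$ and set $\gamma=\frac12(\p\rho-\dbar\rho)$. Call a vector field $T$ \emph{admissible} if it is purely imaginary, tangent to $b\Om$, and $\gamma(T)\neq0$ on $b\Om$. For a $(1,0)$-form $\theta$, let $\theta\#$ be the pointwise adjoint of $\bar\theta\wedge$.

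\begin{theorem}[Khanh and Raich {\cite[Theorem 1.2]{KhRa24}}]\label{thm:KR}
Let $\Om$ be pseudoconvex, and suppose that
\begin{enumerate}[(a)]
\item some function is strictly plurisubharmonic on $(p_0,q_0)$-forms near $b\Om$;
\item $T_\eps$, $\eps>0$, are admissible fields with $C^{-1}\leq|\gamma(T_\eps)|\leq C$ on $b\Om$, uniformly in $\eps$;
\item the forms $\alpha_\eps=-(\Lie_{T_\eps}\gamma)^{1,0}$ satisfy
\[
\no{\alpha_\eps\#u}^2\leq\eps\big(\no{\dbar u}^2+\no{\dbars u}^2\big)+C_\eps\no u_{-1}^2
\]
for all smooth $(p_0,q_0)$-forms $u\in\Dom\dbars$.
\end{enumerate}
Then for all $p$ and all $q\geq q_0$, the harmonic $(p,q)$-forms are smooth up to the boundary, and the operator $N=N_{p,q}$ and its companions
\begin{equation}\label{eqn:list}
\dbar N,\quad\dbars N,\quad N\dbar,\quad N\dbars,\quad\dbar\dbars N,\quad\dbars\dbar N,\quad\dbars N\dbar,\quad\dbar N\dbars
\end{equation}
are exactly regular.
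\end{theorem}

Hypothesis (a) gives access to Kohn's weighted theory \cite{Koh73}. Khanh and Raich can do without it in one fixed degree, provided that the harmonic space is finite dimensional, $\Box$ has closed range, and $\bar\alpha_\eps\wedge u$ also obeys the estimate in (c) \cite[Theorem 1.3]{KhRa24}. Harrington \cite{Har24} treats the Bergman projection on Hermitian manifolds under curvature hypotheses, for $s<1/2$.

In $\C^n$, the bound in (b) has been relaxed under several additional assumptions: pointwise conditions involving weights with self-bounded gradient \cite{Har11,WYZ25}, or pointwise smallness of the commutators in all complex tangential directions \cite{HaLi20}. Liu and Straube \cite{LiSt25} obtain regularity from an estimate like (c), with no uniform bound, on domains with comparable Levi eigenvalues. See \cite{Str25} for a survey.

Our first goal is to remove (a) and the bound in (b) altogether. We allow $(0,q)$-forms with values in a Hermitian holomorphic vector bundle $E$; the choice $E=\Lambda^{p,0}M$ gives $(p,q)$-forms. We write $L^2_q$ for the space of square integrable forms of degree $q$, and put
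\[
\D_q=L^2_q\cap\Dom\dbar\cap\Dom\dbars,\qquad\no u_Q^2=\no{\dbar u}^2+\no{\dbars u}^2+\no u^2.
\]
The orthogonal projections of $L^2_q$ onto $\ker\dbar$ and $\ker\Box_q$ are $P_q$ and $H_q$. For an admissible $T$, let $\alpha_T$ be a smooth $(1,0)$-form on $\bar\Om$ with
\begin{equation}\label{eqn:alpha}
\alpha_T(L)=-\frac{(\Lie_T\gamma)(L)}{\gamma(T)}=\frac{\gamma([T,L])}{\gamma(T)}\qquad\text{for sections $L$ of }T^{1,0}(b\Om).
\end{equation}
This D'Angelo form does not depend on $\rho$, or change when $T$ is multiplied by a real constant.

\begin{definition}
Condition $(\WC_q)$ holds if for each $\eps>0$ there are an admissible field $T_\eps$ and a constant $C_\eps$ such that
\begin{equation}\label{eqn:WC}
\no{\alpha_{T_\eps}\#u}^2\leq\eps\no u_Q^2+C_\eps\no u_{-1}^2,\qquad u\in\D_q.
\end{equation}
\end{definition}

Since $\alpha_\eps=\gamma(T_\eps)\alpha_{T_\eps}$ on $T^{1,0}(b\Om)$, hypotheses (b) and (c) imply $(\WC_{q_0})$.

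\begin{theorem}\label{thm:main}
Let $\Om\Subset M$ be a smooth pseudoconvex domain and $1\leq q_0\leq n$. Suppose that $(\WC_{q_0})$ holds for one choice of bundle and metrics. Then the following hold for every Hermitian metric on $M$, every Hermitian holomorphic vector bundle $E$, and $q_0\leq q\leq n$.
\begin{enumerate}[(i)]
\item The resolvent $(\Box_q-z)^{-1}$ is exactly regular for every $z$ outside the $L^2$ spectrum of $\Box_q$.
\item If $\Box_q$ has closed range, then $N=N_q$, the operators \eqref{eqn:list}, and the projections $H_q$, $P_{q-1}$, $P_q$ are exactly regular.
\end{enumerate}
\end{theorem}

Closed range is exactly the condition for $N_q$ to exist as a bounded operator. In (ii) the smooth harmonic forms are dense in $\ker\Box_q$, so all harmonic forms are smooth when this space is finite dimensional. Thus Theorem \ref{thm:main} contains both Theorem \ref{thm:KR} and \cite[Theorem 1.3]{KhRa24}. In $\C^n$ it removes the uniform bound from Straube's theorem and extends that theorem to all smooth metrics and weights.

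The harmonic space may also be infinite dimensional. For instance, let $\Om$ be the product of a ball and a compact complex torus of dimension at least $q$, with an arbitrary Hermitian metric. The rotation field of the ball has $\alpha_T=0$. Closed range is independent of the metric, and it follows by separation of variables for a product metric. So Theorem \ref{thm:main} applies, while neither theorem of \cite{KhRa24} does.

On smooth pseudoconvex domains in $\PP^n$, the operator $N_{p,q}$ always exists \cite{CSW04}; see \cite{Sha25} for the question of Sobolev estimates there. We obtain the following.

\begin{corollary}
If a smooth pseudoconvex domain in $\PP^n$ satisfies $(\WC_{q_0})$, then $N_{p,q}$ and the operators \eqref{eqn:list} are exactly regular for all $p$ and all $q\geq q_0$.
\end{corollary}

Our second goal is to see how much remains true without pseudoconvexity.

\begin{theorem}\label{thm:general}
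Let $\Om\Subset M$ be any smooth domain and $1\leq q\leq n$.
\begin{enumerate}[(i)]
\item Suppose that $\dbar:L^2_{q-1}\to L^2_q$ has closed range, and that some admissible $T$ satisfies
\begin{equation}\label{eqn:kappa}
\no{\alpha_T\#v}^2\leq\kappa^2\no{\dbars v}^2+C\no v_{-1}^2,\qquad v\in\D_q\cap\Ran\dbar,
\end{equation}
with $\kappa\geq0$. If $s\geq0$ and $s\kappa<1$, then $P_{q-1}$ is bounded on $H^s$, and the minimal solution of $\dbar u=f$ satisfies $\no u_s\leq C_s\no f_s$ for $f\in H^s\cap\Ran\dbar$. In particular, closed range and $(\WC_q)$ give these conclusions for all $s\geq0$.
\item If \eqref{eqn:WC} holds in the degrees $q$, $q+1$, $q+2$ with the same fields $T_\eps$, then conclusions (i) and (ii) of Theorem \ref{thm:main} hold in degree $q$, for all Hermitian metrics on $M$ and $E$.
\end{enumerate}
\end{theorem}

The projections $P_q$ exist without closed range, and one might hope that they are regular under $(\WC_1)$ alone. One might also hope that a single degree is enough in Theorem \ref{thm:general}(ii). Both statements are false.

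\begin{theorem}\label{thm:examples}\
\begin{enumerate}[(i)]
\item There is a smooth domain $\Om\Subset M$, with a plurisubharmonic defining function and an admissible $T$ satisfying $\gamma(T)=1$ and $\alpha_T=0$, on which the Bergman projection on $(1,0)$-forms is not globally regular.
\item For each large integer $k$ there are a smooth domain in a compact threefold, a bundle $E$, and an admissible $T$ such that every $\Box_q$ is invertible and $(\WC_1)$ holds with $T_\eps=T$, but $N_1$ is not globally regular. On this domain, \eqref{eqn:kappa} holds for $q=2$ with $1/\kappa=k-O(1)$, while the estimate $\no u_s\leq C_s\no f_s$ fails for $s=k+5$.
\end{enumerate}
\end{theorem}

So hypothesis (a) cannot simply be deleted from Theorem \ref{thm:KR}, pseudoconvexity cannot be deleted from Theorem \ref{thm:main}, and the number $1$ in the condition $s\kappa<1$ cannot be increased. We do not know whether the two degrees $q$ and $q+1$ suffice in Theorem \ref{thm:general}(ii). We also make no claim that $(\WC_q)$ is necessary for regularity.

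The proofs use no elliptic regularization. We conjugate by bounded operators $W^t$ that approximate $|T|^t$ and show that they move the kernel of a closed range operator only by a small angle. We then apply this to an operator whose kernel is the graph of $\dbar$ and whose range is always closed. This step replaces Kohn's weighted theory. Conjugation by weights is in the spirit of Combes and Thomas \cite{CoTh73} and Berndtsson and Charpentier \cite{BeCh00}, and the comparison of subspaces is in the spirit of \cite[Chapter IV]{Kat66}. The role of benign derivatives and of the D'Angelo form goes back to Boas and Straube \cite{BoSt91,BoSt93}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:deriv} contains the derivative and commutator estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorems \ref{thm:general} and \ref{thm:examples} in Section \ref{sec:others}.

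\section{Preliminaries}\label{sec:prelim}

\subsection{Forms and Sobolev spaces}
Let $F=\bigoplus_q\Lambda^{0,q}M\otimes E$, and let $\vartheta$ be the formal adjoint of $\dbar$. The operator $D=\dbar+\vartheta$ is elliptic on $F$, and $D^2$ has scalar principal symbol. The space $\D_q^\infty=\D_q\cap C^\infty(\bar\Om)$ is dense in $\D_q$ for the norm $\no\cdot_Q$ \cite[Proposition 2.1.1]{Hor65}. For $s\in\R$, the space $H^s(\Om)$ consists of restrictions to $\Om$ of elements of $H^s_{\rm loc}(M)$. Its norm is $\no\cdot_s$, and $\no\cdot=\no\cdot_0$.

\subsection{A collar of the boundary}
Let $r$ be the distance to $b\Om$. For small $r_0$, normal geodesics identify $\{z\in\bar\Om:r\leq r_0\}$ with $[0,r_0]\times b\Om$, and $|\p r|$ is constant there. Put $J=\p r\#$. A smooth form $u$ lies in $\Dom\dbars$ exactly when $Ju=0$ on $b\Om$.

Over the collar, $F$ is the orthogonal sum of $\ker J$ and $\dbar r\wedge\ker J$. Choose a metric connection on $\ker J$ that preserves degrees, and copy it to the second summand. This gives a metric connection $\nabla$ on $F$ for which $J$ and $J^*$ are parallel. We extend it in any way to the rest of $\Om$.

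Parallel transport along the normal geodesics, combined with the square root of the Jacobian, identifies the $L^2$ forms on the collar unitarily with $L^2((0,r_0);L^2(b\Om,F))$. We use this identification throughout. In it $J$ does not depend on $r$, and
\begin{equation}\label{eqn:collar}
\vartheta=-J\p_r+B_r,\qquad\dbar=J^*\p_r+B_r^*,
\end{equation}
where $B_r$ is a smooth family of first order differential operators on $b\Om$. Let $L_1,\dots,L_{n-1}$ be a local orthonormal frame of $T^{1,0}(b\Om)$, with dual forms $\omega_j$ orthogonal to $\p r$. Then, for a complex vector field $Z$ on $b\Om$,
\begin{equation}\label{eqn:B0}
B_0=-\sum_{j<n}\omega_j\#\nabla_{L_j}+\nabla_ZJ+(\text{order }0).
\end{equation}

Fix $\chi\in C_c^\infty([0,r_0))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[0,r_0/2]$. For $s\geq0$, let $H^s_{\tan}$ be the space of $u\in L^2(\Om,F)$ that belong to $L^2((0,r_0/2);H^s(b\Om,F))$.

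\section{Controlling derivatives and commutators}\label{sec:deriv}

In this section $\Om$ is pseudoconvex only where we say so.

\subsection{Benign derivatives}
The first lemma is a version of \cite[Lemma 5.6]{Str10} for general domains.

\begin{lemma}\label{lem:benign}
The following estimates hold for $u\in\D_q^\infty$.
\begin{enumerate}[(i)]
\item If $\Om$ is pseudoconvex and $L$ is a $(1,0)$ vector field, then $\no{\nabla_{\bar L}u}\leq C\no u_Q$.
\item If $Y$ is a real vector field that is complex tangential along $b\Om$, then
\[
\no{\nabla_Yu}^2\leq C\big(\no u_Q^2+\no u\,\no u_1\big).
\]
\item If $\beta$ is a smooth endomorphism of $F$ and $\beta u=0$ on $b\Om$, then $\no{\beta u}_1\leq C_\beta\no u_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Morrey--Kohn--H\"ormander formula \cite[\S3.1]{Hor65}, applied in local frames, gives
\[
\no{\nabla_{\bar L}u}^2\leq C\Big(\no u_Q^2+\int_{b\Om}|u|^2\Big).
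\]
The boundary integral comes from the Levi form and can be omitted if $\Om$ is pseudoconvex. This proves (i). In general the integral is at most $C\no u\,\no u_1$. For (ii), write $Y=L+\bar L$ with $L$ tangent to $b\Om$. Two integrations by parts give $\no{\nabla_Lu}^2=\no{\nabla_{\bar L}u}^2+O(\no u\,\no u_1)$.

For (iii), the commutator $[D^2,\beta]$ has order one, so
\[
\no{D^2(\beta u)}_{-1}\leq C(\no{Du}+\no u)\leq C\no u_Q.
\]
Since $\beta u\in H^1_0(\Om)$, G{\aa}rding's inequality finishes the proof.
\end{proof}

By (iii) and interpolation, $(\WC_q)$ does not depend on how $\alpha_T$ is extended from $T^{1,0}(b\Om)$.

\begin{lemma}\label{lem:normal}
Let $D'$ be a first order operator on $F$ that is elliptic on $\bar\Om$, and let $s\geq0$. If $u\in H^s_{\tan}$ and $D'u\in H^{s-1}(\Om)$, then $u\in H^s(\Om)$.
\end{lemma}

\begin{proof}
By interior ellipticity we may work in a boundary chart. We use the spaces $\bar H_{(\sigma,\tau)}$ of \cite[Appendix B.2]{Hor85}, with $\sigma$ derivatives in all directions and $\tau$ further tangential derivatives. A distribution lies in $\bar H_{(\sigma,\tau)}$ if it lies in $\bar H_{(\sigma-1,\tau+1)}$ and its normal derivative lies in $\bar H_{(\sigma-1,\tau)}$ \cite[Theorem B.2.3]{Hor85}.

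Suppose that $u\in\bar H_{(\sigma,s-\sigma)}$ with $\sigma\leq s$; this holds for $\sigma=0$. Put $\sigma'=\min(\sigma+1,s)$. Solving the equation for $\p_ru$ gives
\[
\p_ru\in\bar H_{(\sigma,s-\sigma-1)}+\bar H_{(s-1,0)}\subset\bar H_{(\sigma'-1,s-\sigma')}.
\]
Hence $u\in\bar H_{(\sigma',s-\sigma')}$. After finitely many steps we reach $\sigma=s$.
\end{proof}

The next lemma is the only place where pseudoconvexity is used. The passage to higher degrees follows \cite{Str08,KhRa24}.

\begin{lemma}\label{lem:degree}
Let $\Om$ be pseudoconvex, and suppose that \eqref{eqn:WC} holds in degree $q_0\geq1$ for a bundle $E_0$. Then it holds for every $E$ and every $q\geq q_0$, with the same fields and with $C\eps$ in place of $\eps$. Here $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_{T_\eps}$. A partition of unity gives finitely many smooth bundle maps $\phi_i:E\to E_0$ and $\psi_i:E_0\to E$ with $\sum\psi_i\phi_i=I$. They are bounded for the norms $\no\cdot_Q$ and $\no\cdot_{-1}$, and $\alpha\#u=\sum\psi_i(\alpha\#\phi_iu)$. This proves the estimate for $E$ in degree $q_0$.

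Likewise, there are finitely many smooth $(1,0)$-forms $\theta_i$ with $\sum\bar\theta_i\wedge(\theta_i\#v)=qv$ for every $v$ of degree $q$. For $u\in\D^\infty_{q+1}$ we therefore have
\[
q\,\alpha\#u=-\sum_i\bar\theta_i\wedge\big(\alpha\#(\theta_i\#u)\big).
\]
The operator $\theta_i\#$ anticommutes with $J$, and with $\vartheta$ up to terms of order zero. Lemma \ref{lem:benign}(i) bounds $\dbar(\theta_i\#u)$. Hence $\theta_i\#u\in\D_q$ and $\no{\theta_i\#u}_Q\leq C\no u_Q$, and we conclude by induction on $q$.
\end{proof}

\subsection{Bounded approximations to $|T|^t$}
Fix an admissible $T$ and a number $s\geq0$. For the rest of this section, constants may depend on $T$ and $s$, but not on the parameters $1\leq a\leq b<\infty$ introduced below.

Let $Y_0=iT$, and let $Y_1,\dots,Y_m$ be real complex tangential fields on $b\Om$ that span the complex tangent space at every point. On $L^2(b\Om,F)$ define
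\[
\Delta=I+\sum_{i=0}^m\nabla_{Y_i}^*\nabla_{Y_i},\qquad R_\mu=(\Delta+\mu)^{-1}.
\]
The operator $\Delta$ is elliptic and self-adjoint, with scalar principal symbol. It preserves degrees and commutes with $J$ and $J^*$. The norm $\no{\Delta^{\sigma/2}\cdot}$ is equivalent to that of $H^\sigma(b\Om,F)$, and
\begin{equation}\label{eqn:res}
\no{\Delta^\theta R_\mu}\leq\mu^{\theta-1},\qquad0\leq\theta\leq1.
\end{equation}
Define
\[
\ell(\lambda)=\frac12\log\frac{1+\lambda/a}{1+\lambda/b},\qquad\ell=\ell(\Delta)=\frac12\int_a^b(\mu^{-1}-R_\mu)\,d\mu.
\]
Then $0\leq\ell(\lambda)\leq(\lambda/a)^{1/2}$ and $0\leq\lambda\ell'(\lambda)\leq\frac12$. On the collar put
\[
W^t=e^{t\chi(r)\ell},\qquad\Psi=\chi(r)\Delta(R_a-R_b),
\]
and set $W^t=I$ and $\Psi=0$ elsewhere. Thus $W^t$ is the exponential of a bounded self-adjoint operator on $L^2(\Om,F)$, and it preserves $\D_q^\infty$. Also $0\leq\Psi\leq\chi\Delta R_a$, with all factors commuting. Hence $\no\Psi\leq1$, and $\Psi\to0$ strongly as $a\to\infty$, uniformly in $b$.

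For fixed $a$ we have $\no{W^sf}\leq C\no f_s$, and $\ell(\lambda)$ increases to $\frac12\log(1+\lambda/a)$ as $b\to\infty$. By monotone convergence,
\begin{equation}\label{eqn:monotone}
f\in H^s(\Om)\ \Longrightarrow\ \sup_{b\geq a}\no{W^sf}<\infty\ \Longrightarrow\ f\in H^s_{\tan}.
\end{equation}

\begin{lemma}\label{lem:conj}
Let $B$ be a differential operator of order at most one on $F|_{b\Om}$. For $|\sigma|\leq s$,
\[
\big\|e^{-\sigma\ell}Be^{\sigma\ell}-B-\tfrac\sigma2[B,\Delta](R_a-R_b)\big\|\leq Ca^{-1/2}
\]
in the operator norm of $L^2(b\Om,F)$. The constant is uniform when $B$ ranges over a bounded family.
\end{lemma}

\begin{proof}
The operators $B'=[B,\Delta]$ and $B''=[B',\Delta]$ have orders at most two and three. From $[B,R_\mu]=-R_\mu B'R_\mu$ we get
\[
[B,\ell]=\frac12\int_a^bR_\mu B'R_\mu\,d\mu=\frac12B'(R_a-R_b)+\frac12\int_a^bR_\mu B''R_\mu^2\,d\mu.
\]
By \eqref{eqn:res}, the last integrand has norm $O(\mu^{-3/2})$, so the last integral is $O(a^{-1/2})$. By Taylor's formula in $\sigma$, it remains to show that $e^{-\tau\ell}[[B,\ell],\ell]e^{\tau\ell}=O(a^{-1/2})$ for $|\tau|\leq s$.

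Put $\tilde B=\Delta^{-3/4}B''\Delta^{-3/4}$ and $X_{\mu\nu}=\Delta^{3/4}R_\mu R_\nu$. Then
\[
e^{-\tau\ell}[[B,\ell],\ell]e^{\tau\ell}=\frac14\int_a^b\!\!\int_a^bX_{\mu\nu}\,e^{-\tau\ell}\tilde Be^{\tau\ell}\,X_{\mu\nu}\,d\mu\,d\nu.
\]
Since $\no{X_{\mu\nu}}\leq(\mu\nu)^{-5/8}$, it is enough to bound $e^{-\tau\ell}\tilde Be^{\tau\ell}$ uniformly. Let $e_j$ be the spectral projection of $\Delta$ for $[4^j,4^{j+1})$. The operator $\tilde B$ is bounded on every Sobolev space of $b\Om$, so $\no{e_j\tilde Be_k}\leq C_N2^{-N|j-k|}$ for all $N$. Because $|\ell(\lambda)-\ell(\lambda')|\leq\frac12|\log(\lambda/\lambda')|$,
\[
\no{e_je^{-\tau\ell}\tilde Be^{\tau\ell}e_k}\leq C_N2^{s(|j-k|+1)-N|j-k|}.
\]
Schur's test with $N>s$ gives the bound.
\end{proof}

\begin{proposition}\label{prop:comm}
If $v\in\D_q$ and $|t|\leq s$, then $W^tv\in\Dom\dbars$ and
\begin{equation}\label{eqn:comm}
\big\|W^{-t}\dbars W^tv-\dbars v-t\Psi(\alpha_T\#v)\big\|\leq Ca^{-1/4}\no v_Q.
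\end{equation}
\end{proposition}

\begin{proof}
By density and because $\dbars$ is closed, we may assume that $v\in\D_q^\infty$. Put $g=\chi(R_a-R_b)v$, so that $\Delta g=\Psi v$. By \eqref{eqn:collar} and Lemma \ref{lem:conj} with $\sigma=t\chi(r)$,
\begin{equation}\label{eqn:first}
W^{-t}\vartheta W^tv=\vartheta v-t\chi'\ell Jv+\tfrac t2[B_r,\Delta]g+O(a^{-1/2}\no v).
\end{equation}
Lemma \ref{lem:benign}(iii) gives $\no{\chi'\ell Jv}\leq Ca^{-1/2}\no{\chi'Jv}_1\leq Ca^{-1/2}\no v_Q$.

\medskip\noindent\textbf{Step 1: The commutator $[B_r,\Delta]$.}
We claim that
\begin{equation}\label{eqn:symbol}
\tfrac12[B_r,\Delta]=\alpha_T\#\Delta+\sum_{i\geq1,\,k\geq0}c_{ik}\nabla_{Y_i}\nabla_{Y_k}+A_2J+A_1+rA_2'.
\end{equation}
Here the $c_{ik}$ are smooth endomorphisms, and $A_2,A_2',A_1$ are smooth families of differential operators on $b\Om$ of orders at most $2,2,1$. The last term lets us restrict to $r=0$, and a partition of unity lets us work locally. Write $\equiv$ for equality modulo the three middle terms on the right of \eqref{eqn:symbol}.

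We use \eqref{eqn:B0}. First, $[\nabla_ZJ,\Delta]=[\nabla_Z,\Delta]J\equiv0$. Next, $[\omega_j\#,\Delta]\nabla_{L_j}\equiv0$, because $[\omega_j\#,\Delta]$ has order one and $L_j$ is complex tangential. By \eqref{eqn:alpha}, the field $[Y_0,L_j]-\alpha_T(L_j)Y_0$ is a combination of $Y_1,\dots,Y_m$. Hence
\[
[\nabla_{L_j},\Delta]\equiv-2\nabla_{[L_j,Y_0]}\nabla_{Y_0}\equiv2\alpha_T(L_j)\nabla_{Y_0}^2\equiv-2\alpha_T(L_j)\Delta.
\]
So $\frac12[B_0,\Delta]\equiv\sum_{j<n}\alpha_T(L_j)\omega_j\#\Delta$. This differs from $\alpha_T\#\Delta$ by a multiple of $J\Delta=\Delta J$, and the claim follows.

\medskip\noindent\textbf{Step 2: The error terms.}
Since $0\leq R_a-R_b\leq R_a$, we have $\no{\Delta^{1/2}(R_a-R_b)}\leq a^{-1/2}$. With Lemma \ref{lem:benign}(iii) this gives
\[
\no{A_2Jg}+\no{A_1g}+\no{rA_2'g}\leq Ca^{-1/2}\big(\no{\chi Jv}_1+\no v+\no{\chi rv}_1\big)\leq Ca^{-1/2}\no v_Q.
\]

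For the remaining terms put $\Phi=\nabla_{Y_k}(R_a-R_b)$ and $f=\nabla_{Y_k}g=\chi\Phi v$. The operator $\Phi$ commutes with $J$, $J^*$ and $\p_r$, so $f\in\D_q^\infty$. For a first order operator $B$ on $b\Om$,
\[
[B,\nabla_{Y_k}R_\mu]=[B,\nabla_{Y_k}]R_\mu-\nabla_{Y_k}R_\mu[B,\Delta]R_\mu=O(\mu^{-1/2}).
\]
Hence $\Phi$, $[B_r,\Phi]$ and $[B_r^*,\Phi]$ are $O(a^{-1/2})$, and \eqref{eqn:collar} gives
\[
\no f_Q\leq Ca^{-1/2}\no v_Q.
\]
Also $\no{\Delta^{1/2}f}\leq C\no v$. The coefficient $J^*-J$ of $\p_r$ in $D$ is invertible, so $\no f_1\leq C\no v_Q$. Lemma \ref{lem:benign}(ii) now yields $\no{\nabla_{Y_i}f}\leq Ca^{-1/4}\no v_Q$ for $i\geq1$.

\medskip\noindent\textbf{Step 3: The main term.}
We have shown that $\frac12[B_r,\Delta]g=\alpha_T\#\Psi v+O(a^{-1/4}\no v_Q)$. Finally,
\[
[\alpha_T\#,\Delta R_\mu]=\mu R_\mu[\alpha_T\#,\Delta]R_\mu=O(\mu^{-1/2}),
\]
so $[\alpha_T\#,\Psi]=O(a^{-1/2})$. Together with \eqref{eqn:first}, this proves \eqref{eqn:comm}.
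\end{proof}

The factor $\Psi$ removes the compact term from our hypotheses.

\begin{lemma}\label{lem:compact}
Let $\V$ be a closed subspace of $\D_q$ with a Hilbert norm $\no\cdot_\V$ equivalent to $\no\cdot_Q$. If $\no{\alpha_T\#v}^2\leq\kappa^2\no v_\V^2+C\no v_{-1}^2$ on $\V$, then
\[
\limsup_{a\to\infty}\ \sup_{b\geq a}\ \no{\Psi\,\alpha_T\#}_{\V\to L^2}\leq\kappa.
\]
\end{lemma}

\begin{proof}
Let $\kappa'>\kappa$. The inclusion of $\V$ in $H^{-1}$ is compact, so $\alpha_T\#$ has norm at most $\kappa'$ on a closed subspace of finite codimension. Thus $\alpha_T\#$ is the sum of an operator of norm at most $\kappa'$ and one of finite rank. Now use $\no\Psi\leq1$ and the strong convergence $\Psi\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Conjugating an orthogonal projection}
Let $S:\mathfrak H\to\mathfrak H'$ be a closed, densely defined operator between Hilbert spaces, with closed range. Let $P$ be the orthogonal projection onto $\N=\ker S$. Give $\V=\Ran S\cap\Dom S^*$ the norm $\no{S^*v}$. Then $S^*:\V\to\N^\perp$ is unitary, and $\no v\leq c\no{S^*v}$ on $\V$ for some $c$. On each of $\mathfrak H$ and $\mathfrak H'$, let $W^t=e^{tA}$ with $A$ bounded and self-adjoint.

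\begin{lemma}\label{lem:abstract}
Let $G:\V\to\mathfrak H$ have norm at most $\kappa$. Suppose that for $|t|\leq s$ we have $W^t\V\subset\Dom S^*$ and
\[
\no{W^{-t}S^*W^tv-S^*v-tGv}\leq\eta\no{S^*v},\qquad v\in\V.
\]
If $m=1-s^2\kappa^2-5\eta>0$, then the following hold for $|t|\leq s$.
\begin{enumerate}[(i)]
\item $\no{W^t(I-P)W^{-t}}\leq4/m$.
\item $\no{W^tu}\leq(2c/m)\no{W^tSu}$ for $u\in\N^\perp\cap\Dom S$.
\item $\no{W^tPW^{-t}-P}\leq C(s\kappa+\eta)$ if $s\kappa+\eta\leq1/10$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $I_t,K:\N^\perp\to\mathfrak H$ by
\[
I_tS^*v=W^{-t}S^*W^tv,\qquad KS^*v=Gv\qquad(v\in\V).
\]
Then $I_0$ is the inclusion, $I_0^*=I-P$, $\no K\leq\kappa$, and $\no{I_t-I_0-tK}\leq\eta$. Since $m>0$, the number $\theta=s\kappa+\eta$ is less than one, and $\no{I_t-I_0}\leq\theta$.

We first show that $\ker I_t^*=W^t\N$. The inclusion $W^t\N\subset\ker I_t^*$ follows from the definition of $I_t$. For $u\in\ker I_t^*$ we have $\no{(I-P)u}\leq\theta\no u$, and so $\no{Pu}\geq(1-\theta)\no u$. The operators $PW^t:\N\to\N$, $|t|\leq s$, are therefore uniformly bounded below. They are norm continuous in $t$ and equal the identity at $t=0$, so they are onto by the method of continuity. Thus $P$ maps $W^t\N$ onto $\N$ and is injective on $\ker I_t^*$. This forces $\ker I_t^*=W^t\N$. Since $I_{-t}$ is bounded below, we also get
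\[
\Ran I_{-t}=(W^{-t}\N)^\perp=W^t\N^\perp.
\]

Let $M_t=I_t^*I_{-t}$. The terms linear in $K$ cancel in the real part, so for $x\in\N^\perp$,
\[
\Rre(M_tx,x)\geq\no x^2-t^2\no{Kx}^2-5\eta\no x^2\geq m\no x^2.
\]
Hence $M_t$ is invertible and $\no{M_t^{-1}}\leq1/m$. It follows that
\begin{equation}\label{eqn:skew}
W^t(I-P)W^{-t}=I_{-t}M_t^{-1}I_t^*,
\end{equation}
because both sides vanish on $W^t\N$ and are the identity on $W^t\N^\perp$. As $\no{I_{\pm t}}\leq2$, this proves (i). It also proves (iii), because $\no{I_{\pm t}-I_0}\leq\theta$ and $\no{M_t-I}\leq3\theta$.

For $u$ as in (ii) and $v\in\V$,
\[
(I_t^*W^tu,S^*v)=(u,S^*W^tv)=(W^tSu,v).
\]
So $\no{I_t^*W^tu}\leq c\no{W^tSu}$. By \eqref{eqn:skew}, $W^tu=I_{-t}M_t^{-1}I_t^*W^tu$, and (ii) follows.
\end{proof}

\subsection{Stable operators}
In this subsection $\Om$ is any smooth domain. Fix a sequence of admissible fields $T_k$, and let $W_k^t$ be the operators of Section \ref{sec:deriv} built from $T_k$. We call a bounded operator $X$ on $L^2(\Om,F)$ \emph{stable} if for every $s\geq0$,
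\[
\lim_{k\to\infty}\ \limsup_{a\to\infty}\ \sup_{b\geq a,\ |t|\leq s}\no{W_k^tXW_k^{-t}-X}=0.
\]
The same definition applies to operators between the spaces $L^2_q$ and their direct sums.

\begin{lemma}\label{lem:stable}\
\begin{enumerate}[(i)]
\item Sums, products, bounded inverses, and holomorphic functions of stable operators are stable.
\item Smooth endomorphisms of $F$ are stable.
\item A stable operator maps $H^s(\Om)$ into $H^s_{\tan}$ for every $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation commutes with the operations in (i), and each of them is continuous in the operator norm. For an endomorphism $\Gamma$, the commutator $[\Gamma,\Delta]$ has order one. Lemma \ref{lem:conj} and \eqref{eqn:res} then give $W_k^t\Gamma W_k^{-t}-\Gamma=O(a^{-1/2})$ for each $k$, which proves (ii). For (iii), fix $k$ and $a$ so large that $\no{W_k^sXf}\leq(\no X+1)\no{W_k^sf}$ for all $b$, and use \eqref{eqn:monotone}.
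\end{proof}

\begin{proposition}\label{prop:graph}
Suppose that $T_k$ satisfies \eqref{eqn:WC} in the degrees $j$ and $j+1$ with $\eps=\eps_k\to0$. Then the orthogonal projection $\Pi_j$ of $L^2_{j-1}\oplus L^2_j$ onto the graph of $\dbar$ is stable. So is the orthogonal projection onto this graph for any other Hermitian metrics on $M$ and $E$.
\end{proposition}

\begin{proof}
Define $S:L^2_{j-1}\oplus L^2_j\to L^2_j\oplus L^2_{j+1}$ on $\Dom\dbar\oplus\Dom\dbar$ by
\[
S(u,v)=(\dbar u-v,\ \dbar v).
\]
The kernel of $S$ is the graph of $\dbar$. The range is $\{(x,-\dbar x):x\in\Dom\dbar\}$, which is closed. The adjoint is $S^*(x,y)=(\dbars x,\ \dbars y-x)$, with domain $\Dom\dbars\oplus\Dom\dbars$.

If $(x,y)\in\V=\Ran S\cap\Dom S^*$, then $x\in\D_j$, $y\in\D_{j+1}$ and $\dbar y=0$. Moreover $-2\Rre(\dbars y,x)=\no y^2+\no{\dbar x}^2$. Therefore
\[
\no{S^*(x,y)}^2=\no x_Q^2+\no y_Q^2.
\]
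By Proposition \ref{prop:comm}, the hypothesis of Lemma \ref{lem:abstract} holds with
\[
G(x,y)=\big(\Psi(\alpha_{T_k}\#x),\ \Psi(\alpha_{T_k}\#y)\big),\qquad\eta=C_{k,s}\,a^{-1/4}.
\]
By Lemma \ref{lem:compact}, $\no G\leq2\sqrt{\eps_k}$ for all large $a$. Lemma \ref{lem:abstract}(iii) shows that $\Pi_j$ is stable.

Other metrics give an inner product $(\Gamma\,\cdot,\cdot)$, where $\Gamma$ is a smooth positive endomorphism that preserves degrees. The graph of $\dbar$ is unchanged, and the new projection is
\[
(\Pi_j\Gamma\Pi_j+I-\Pi_j)^{-1}\Pi_j\Gamma.
\]
It is stable by Lemma \ref{lem:stable}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $E$ and $q\geq q_0$. By Lemma \ref{lem:degree}, there are fields $T_k$ that satisfy \eqref{eqn:WC} with $\eps_k\to0$ in the degrees $q$, $q+1$ and $q+2$, for the original metric on $M$. Pseudoconvexity is not used again.

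Stability and $H^s_{\tan}$ will refer to the original metric. All adjoints and projections, and the operator $D$, now refer to the arbitrary metrics in the conclusion. By the closed graph theorem, it is enough to show that each operator maps $H^s$ into $H^s$.

For $j=q,q+1$, write $d$ for $\dbar:L^2_{j-1}\to L^2_j$, and put
\[
U_j=(I+d^*d)^{-1},\qquad\tilde U_j=(I+dd^*)^{-1},\qquad V_j=dU_j,\qquad V_j^*=d^*\tilde U_j.
\]
The projection onto the graph of $d$ is
\[
\begin{pmatrix}U_j&V_j^*\\V_j&I-\tilde U_j\end{pmatrix}.
\]
So these four operators are stable by Proposition \ref{prop:graph}.

\medskip\noindent\textbf{Step 1: The resolvent.}
By the weak Hodge decomposition, the operator $R=(\Box_q+I)^{-1}$ satisfies
\[
R=U_{q+1}+\tilde U_q-I,\qquad DR=V_{q+1}+V_q^*.
\]
If $z$ is not in the spectrum of $\Box_q$, then $I-(z+1)R$ is invertible and
\[
(\Box_q-z)^{-1}=R\big(I-(z+1)R\big)^{-1}.
\]
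Hence $(\Box_q-z)^{-1}$ and $D(\Box_q-z)^{-1}$ are stable. For $f\in H^s$, the forms $u=(\Box_q-z)^{-1}f$ and $w=Du$ thus lie in $H^s_{\tan}$. They satisfy $Du=w$ and $Dw=zu+f$. By Lemma \ref{lem:normal} and induction on the integer $i\geq0$, both belong to $H^{\min(i,s)}$. This proves (i).

\medskip\noindent\textbf{Step 2: The operators at $z=0$.}
Suppose that $\Box_q$ has closed range. Then $d$ has closed range for $j=q,q+1$, so $1$ is not an accumulation point of the spectrum of $U_j$ or of $\tilde U_j$. Let $e(x)$ equal $1$ near $x=1$ and $0$ near the rest of these spectra, and let $g(x)=(1-e(x))/(1-x)$. Both functions are holomorphic near the spectra.

Let $\tilde P_j$ be the orthogonal projection onto $\Ran d$. Let $K_j$ be the minimal solution operator of $d$, extended by zero on $(\Ran d)^\perp$. Since $V_j^*d=I-U_j$ on $\Dom d$, and $V_j^*$ vanishes on $\ker d^*$,
\[
P_{j-1}=e(U_j),\qquad\tilde P_j=I-e(\tilde U_j),\qquad K_j=g(U_j)V_j^*,\qquad K_j^*=V_jg(U_j).
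\]
These operators are therefore stable. In the sense of distributions,
\[
DP_{j-1}f=\vartheta f,\qquad D\tilde P_jf=\vartheta f,\qquad DK_jf=\tilde P_jf,\qquad DK_j^*f=(I-P_{j-1})f.
\]
Applying Lemmas \ref{lem:stable}(iii) and \ref{lem:normal} in this order, we see that $P_{j-1}$, $\tilde P_j$, $K_j$ and $K_j^*$ are exactly regular. Finally,
\[
N_q=K_q^*K_q+K_{q+1}K_{q+1}^*,\qquad H_q=P_q-\tilde P_q,
\]
and the operators \eqref{eqn:list} are, in order,
\[
K_{q+1}^*,\quad K_q,\quad K_q^*,\quad K_{q+1},\quad\tilde P_q,\quad I-P_q,\quad I-P_{q-1},\quad\tilde P_{q+1}.
\]
This proves (ii).
\end{proof}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:examples}}\label{sec:others}

\subsection{Proof of Theorem \ref{thm:general}}
Part (ii) was proved in Section \ref{sec:main}, where pseudoconvexity served only to give \eqref{eqn:WC} in three consecutive degrees.

For (i), let $S$ be $\dbar:L^2_{q-1}\to L^2_q$. Then $\V=\D_q\cap\Ran\dbar$, and closed range makes $\no{\dbars v}$ equivalent to $\no v_Q$ on $\V$. In particular, $(\WC_q)$ gives \eqref{eqn:kappa} with $\kappa$ arbitrarily small.

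Choose $\kappa'>\kappa$ with $s\kappa'<1$. By Proposition \ref{prop:comm} and Lemma \ref{lem:compact}, we can fix $a$ so large that Lemma \ref{lem:abstract} applies with $G=\Psi\,\alpha_T\#$, with $\kappa'$ in place of $\kappa$, and with the same $m>0$ for all $b\geq a$. Thus, uniformly in $b$,
\[
\no{W^sP_{q-1}h}\leq C\no{W^sh},\qquad\no{W^su}\leq C\no{W^sf},
\]
where $h\in L^2_{q-1}$, $f\in\Ran\dbar$, and $u$ is the minimal solution of $\dbar u=f$. If $h,f\in H^s$, then $P_{q-1}h$ and $u$ lie in $H^s_{\tan}$ by \eqref{eqn:monotone}. Since $DP_{q-1}h=\vartheta h$ and $Du=f$, they lie in $H^s$ by Lemma \ref{lem:normal}. The closed graph theorem gives the estimates.\qed

\subsection{Proof of Theorem \ref{thm:examples}(i)}
We use a family of compact manifolds whose number of holomorphic one-forms jumps at a single point of the boundary of the ball. The family is modeled on Nakamura's deformations of the Iwasawa manifold \cite{Nak75}.

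\medskip\noindent\textbf{Step 1: The domain.}
Let $U=\{z\in\C^2:|z|<2\}$, $\mathbb T=\C/\Z[i]$, and
\[
f(z)=(f_1,f_2)=\tfrac14(1-z_1,\ z_2^2).
\]
Since $|f_1|<1$ on $U$, the equation $\zeta=\mu+\bar\mu_1f(z)$ defines a smooth function $\mu(z,\zeta)\in\C^2$ that is real linear in $\zeta\in\C^2$. Let $m\in\Z[i]^2$ act on $U\times\C^2\times\mathbb T\times\mathbb T^2$ by
\[
(z,\zeta,x,y)\mapsto(z,\ \zeta+m+\bar m_1f(z),\ x,\ y+xm).
\]
The action is holomorphic and sends $\mu$ to $\mu+m$. The quotient $M$ is a complex manifold, and $z:M\to U$ is a proper submersion with connected fibers.

Let $\Om$ be the preimage of the unit ball $\B$, with defining function $\rho=|z|^2-1$. Let $T$ be a purely imaginary lift of $\sum(z_j\p_{z_j}-\bar z_j\p_{\bar z_j})$. Then $\gamma(T)=1$ on $b\Om$ and $\Lie_T\gamma=0$.

The bundle $\Lambda^{1,0}M$ is the direct sum of the holomorphic subbundles $E_1$, spanned by $dx,dy_1,dy_2$, and $E_2$, spanned by the $dz_j$ and $d\zeta_j$. The forms
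\[
\theta_0=dx,\qquad\theta_j=dy_j-\mu_j\,dx\quad(j=1,2)
\]
are a global smooth frame of $E_1$. Choose a metric in which they are orthonormal and orthogonal to $E_2$. After scaling the metric on $E_2$ by a function of $z$, we may assume that $dV$ pushes forward to Lebesgue measure on $U$.

\medskip\noindent\textbf{Step 2: The Bergman space.}
Let $u=\sum u_j\theta_j$ be holomorphic on $\Om$. Then $u_1$ and $u_2$ are holomorphic functions, so they depend only on $z$. The coefficient of $dx$ is
\[
u_0-u_1\zeta_1-u_2\zeta_2+\bar\mu_1(u_1f_1+u_2f_2),
\]
and it is holomorphic on the cover. For fixed $z$, the function $u_0$ is therefore bounded and pluriharmonic on $\C^5$, hence constant. Since $\bar\mu_1$ is not holomorphic in $\zeta$, we get $u_1f_1+u_2f_2=0$. Thus
\begin{equation}\label{eqn:g}
u_1=-z_2^2\,g,\qquad u_2=(1-z_1)\,g
\end{equation}
with $g$ holomorphic on $\B$. Conversely, each such $g$ defines a holomorphic form $u_1\theta_1+u_2\theta_2$.

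\medskip\noindent\textbf{Step 3: The projection of $\theta_2$.}
Let $u$ be the Bergman projection of $\theta_2$. It is a section of $E_1$, so it has the form \eqref{eqn:g}. Write $g(z_1,0)=\sum g_kz_1^k$ and $g_{-1}=0$. The squared norms of $z_1^k$ and $z_1^kz_2^2$ in $L^2(\B)$ are
\[
a_k=\frac{\pi^2}{(k+1)(k+2)},\qquad b_k=\frac{2\pi^2}{(k+1)(k+2)(k+3)(k+4)}.
\]
The form $u-\theta_2$ is orthogonal to $z_1^k(-z_2^2\theta_1+(1-z_1)\theta_2)$. This says that
\begin{equation}\label{eqn:rec}
b_kg_k+a_k(g_k-g_{k-1})-a_{k+1}(g_{k+1}-g_k)=\begin{cases}a_0,&k=0,\\0,&k\geq1.\end{cases}
\end{equation}

Suppose that $u$ is smooth on $\bar\Om$. Then $g(z_1,0)=-\frac12\p_{z_2}^2u_1(z_1,0)$ is smooth on the closed disc, so $m_j=\sup_{k\geq j}|g_k|$ decays faster than every power of $j$. Summing \eqref{eqn:rec} over $k\geq j\geq1$ gives
\[
|g_{j-1}-g_j|\leq\frac{m_j}{a_j}\sum_{k\geq j}b_k=\frac{2m_j}{3(j+3)}.
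\]
Hence $m_{j-1}\leq\frac{j+4}{j+3}m_j$, and $m_0\leq\frac{j+4}4m_j\to0$. All $g_k$ vanish, which contradicts \eqref{eqn:rec} for $k=0$.\qed

\subsection{Proof of Theorem \ref{thm:examples}(ii)}
The domain is a pseudoconcave analogue of the flat disc bundles of Diederich and Ohsawa \cite{DiOh85}. The obstruction is found by integration over compact cycles, as in Andreotti and Norguet \cite{AnNo66}.

\medskip\noindent\textbf{Step 1: The domain.}
Let $\delta=\pi/(2k)$, and let
\[
\mathcal O=\{[Z_0:Z_1:Z_2]\in\PP^2:|Z_0|^2<|Z_1|^2+|Z_2|^2\}
\]
be the exterior of the ball. For $y\in\R$, let $g_y$ multiply $Z_0\pm Z_1$ by $e^{\pm\delta y}$ and fix $Z_2$. These maps preserve $\mathcal O$. Let $M$ and $\Om$ be the quotients of $\C\times\PP^2$ and $\C\times\mathcal O$ by
\[
(\zeta,Z)\mapsto(\zeta+1,Z),\qquad(\zeta,Z)\mapsto(\zeta+i,g_1Z).
\]
Define $E$ so that its sections are the sections of the pullback of $\Lambda^{1,0}\PP^2$ that change sign under the first map and are invariant under the second.

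Write $\zeta=x+iy$. Let $\p_\zeta$ be a unit vector orthogonal to the fibers. Give the fiber over $\zeta$ the pullback under $g_{-y}$ of the Fubini--Study metric, and give $E$ the induced metric. We let $\p_\zeta$ and $\p_{\bar\zeta}$ act on forms by differentiation on the cover. They are tangent to $b\Om$ and commute with $\dbar$. With $\iota=d\zeta\#$,
\begin{equation}\label{eqn:cartan}
\p_{\bar\zeta}=\dbar\iota+\iota\dbar.
\end{equation}

\medskip\noindent\textbf{Step 2: Invertibility of $\Box_q$.}
Translations in $x$ are unitary. They split $L^2(\Om,F)$ into the orthogonal subspaces on which $\p_x=i\pi m$, with $m$ odd. The translation $\tau_t$ by $t$ in $y$ preserves these subspaces and has norm at most $e^{C_0\delta|t|}$, with $C_0$ independent of $k$. Assume that $C_0\delta<\pi$.

On the $m$th subspace, $\p_{\bar\zeta}=\frac i2(\pi m+\p_y)$. The operator $\pi m+\p_y$ has the inverse
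\[
\pm\int_0^\infty e^{-\pi|m|t}\tau_{\mp t}\,dt,\qquad\pm m>0.
\]
So $\p_{\bar\zeta}$ has a right inverse $\mathcal G$ that preserves $\ker\dbar$ and has norm at most $2/(\pi-C_0\delta)$. By \eqref{eqn:cartan}, $v=\dbar\iota\mathcal Gv$ for every $\dbar$-closed $v$ in $L^2$. The $L^2$ complex is therefore exact, and every $\Box_q$ is invertible. Pairing the last identity with $v$ gives
\begin{equation}\label{eqn:exL2}
\no v\leq\frac2{\pi-C_0\delta}\no{\dbars v},\qquad v\in\ker\dbar\cap\Dom\dbars.
\end{equation}

\medskip\noindent\textbf{Step 3: The field $T$.}
Put $z_j=Z_j/Z_0$. On the unit sphere let $T_0=\sum(z_j\p_{z_j}-\bar z_j\p_{\bar z_j})$ and $\gamma_0=\frac12(\p-\dbar)|z|^2$. On the fiber over $\zeta$ set $T=(g_y)_*T_0$. This defines an admissible field.

Since $T$ preserves the CR structure of each fiber, $\alpha_T$ vanishes on complex tangential vectors along the fibers. A direct computation gives
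\[
\gamma_0(T)=|\cosh\delta y-z_1\sinh\delta y|^2,\qquad\alpha_T(\p_\zeta)=-\p_\zeta\log\gamma_0(T).
\]
For $|z_1|\leq1$ we have $|\sinh\delta y-z_1\cosh\delta y|\leq|\cosh\delta y-z_1\sinh\delta y|$, so $|\alpha_T(\p_\zeta)|\leq\delta$. We may therefore take $\alpha_T$ to be $d\zeta$ times a function of modulus at most $\delta$. Then
\begin{equation}\label{eqn:iota}
|\alpha_T\#u|\leq\delta|\iota u|\leq\delta|u|.
\end{equation}
By \eqref{eqn:exL2}, estimate \eqref{eqn:kappa} holds with $1/\kappa=(\pi-C_0\delta)/(2\delta)=k-C_0/2$.

To verify $(\WC_1)$, let $u\in\D_1^\infty$ and $u_0=\iota u$. By \eqref{eqn:cartan} and integration by parts,
\begin{align*}
\no{\dbar u_0}^2&=(\p_{\bar\zeta}u,\dbar u_0)-(\iota\dbar u,\dbar u_0)\\
&=-(\dbars u,\p_\zeta u_0)+O(\no u_Q\no{\dbar u_0}).
\end{align*}
As $\p_\zeta$ and $\p_{\bar\zeta}$ commute and are tangential, integration by parts also gives
\[
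\no{\p_\zeta u_0}\leq C(\no{\p_{\bar\zeta}u_0}+\no{u_0})\leq C(\no{\dbar u_0}+\no{u_0}).
\]
Hence $\no{\dbar u_0}\leq C\no u_Q$. The Levi form has a negative eigenvalue at every boundary point, which is condition $Z(0)$. So the subelliptic estimate $\no{u_0}_{1/2}\leq C(\no{\dbar u_0}+\no{u_0})$ holds \cite[Chapters II and III]{FoKo72}. Interpolation and \eqref{eqn:iota} now give \eqref{eqn:WC} in degree one for every $\eps$.

\medskip\noindent\textbf{Step 4: A form with no regular solution.}
Let $\omega$ be the pullback of the Fubini--Study form of $\PP^1$ under $Z\mapsto[Z_1:Z_2]$. The $(1,1)$-form
\[
\phi=\frac{Z_0\bar Z_1}{|Z_1|^2+|Z_2|^2}\,\omega
\]
is smooth on $\bar{\mathcal O}$. It is $\dbar$-closed, because it has top degree in $[Z_1:Z_2]$ and is holomorphic along the fibers of this map. For $t\geq0$, the line
\[
\Lambda_t=\{Z_1-Z_0=t(Z_1+Z_0)\}
\]
lies in $\bar{\mathcal O}$. We have $g_1\Lambda_t=\Lambda_{e^{-2\delta}t}$, and $\int_{\Lambda_t}\phi=c\,\frac{1-t}{1+t}$ with $c\neq0$.

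Choose $\beta\in C_c^\infty(0,1)$ with $\int\beta=1$. Define a smooth, $\dbar$-closed, $E$-valued $(0,2)$-form by
\[
f=e^{-i\pi\zeta}\beta(y)\,d\bar\zeta\wedge\phi\qquad\text{for }0\leq y\leq1,
\]
extended by invariance. By Step 2, $f\in\Ran\dbar$.

Suppose that $\dbar u=f$ with $u\in C^{k+1}(\bar\Om)$. On $\{\zeta\}\times\Lambda_t$ the form $u$ restricts to a $(1,1)$-form; let $h(\zeta,t)$ be its integral. Then
\[
h(\zeta+1,t)=-h(\zeta,t),\qquad h(\zeta+i,e^{-2\delta}t)=h(\zeta,t).
\]
By \eqref{eqn:cartan} and Stokes' theorem on $\Lambda_t$,
\[
\p_{\bar\zeta}h=c\,e^{-i\pi\zeta}\beta(y)\,\frac{1-t}{1+t}\qquad\text{for }0\leq y\leq1.
\]
Since $2k\delta=\pi$, the $C^1$ function $H(\zeta)=e^{i\pi\zeta}\p_t^kh(\zeta,0)$ has periods $1$ and $i$. On the unit square it satisfies $\p_{\bar\zeta}H=2c(-1)^kk!\,\beta(y)$. Integrating over the square gives a contradiction.

By the Sobolev embedding theorem in real dimension six, $\dbar u=f$ has no solution in $H^{k+5}$. Finally, subtract from $f$ a form $\dbar(rw)$, with $w$ smooth and supported in the collar, so that the difference $f'$ satisfies $Jf'=0$ on $b\Om$. Then $\dbars f'$ is smooth, while $N_1\dbars f'$ solves $\dbar u=f'$ and so is not smooth on $\bar\Om$. Thus $N_1$ is not globally regular.\qed

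\end{document}
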